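\documentclass[aps,prd,11pt,amssymb,amsmath,nofootinbib]{revtex4-1}
\begin{document}

\title{Limits on non-standard neutrino potentials from the Glashow resonance event, with and without a uniform profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-standard interaction (NSI) can stop cosmic $\bar\nu_\mu$ from turning into $\bar\nu_e$. We derive three-flavor upper bounds on this conversion and compare them with the Glashow resonance event of IceCube. For $\mu^\pm$ damping sources, normal ordering, and the flux and mixing parameters used in earlier work, we obtain $V_{e\tau}<1.0\times10^{-29}$~GeV at 95\% C.L., about 50 times below the previous limit. A flux 2.7 times larger gives $1.1\times10^{-28}$~GeV. The limits hold for every adiabatic profile, where they apply to the smaller of the potentials at the source and at Earth. We also constrain every nondegenerate NSI texture that can remove the resonance, and treat non-adiabatic Coulomb profiles with an exact identity. If the potential acts at only one end of the path, no texture can lower the $\nu_\tau$ rate from $\pi^\pm$ decay by more than 20\%.
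\end{abstract}

\maketitle

\section{Introduction}

The TeV--PeV neutrinos seen by IceCube \cite{IC13} respond to very small flavor-dependent potentials, because their vacuum oscillation frequencies are tiny. One origin of such a potential is a gauged $L_\alpha-L_\beta$ symmetry \cite{He} with an ultralight mediator \cite{LRF}. Atmospheric neutrinos limit it to about $10^{-23}$~GeV \cite{Garg}. The IceCube Collaboration has reached $2\times10^{-26}$~GeV for a constant diagonal potential with cosmic neutrinos \cite{ICQG}. Estimates based on the flavor ratio from $\pi^\pm$ decay lie between $10^{-28}$ and $10^{-27}$~GeV \cite{ABDN}, following the proposal of Ref.~\cite{BA}.

The work closest to ours is that of Yi, Wang and Rong \cite{YWR}. From shower data they found $V_{e\tau}<4.89\times10^{-28}$~GeV and $V_{\mu\tau}<5.97\times10^{-28}$~GeV for $\mu^\pm$ damping sources. They also predicted that symmetric potentials strongly suppress Glashow resonance and $\nu_\tau$ events, and proposed these events as a future test. References~\cite{BA,ABDN,YWR} all take the potential to be uniform. A recent numerical transport calculation \cite{BPDA}, with sources placed at the mean cosmic density, finds limits on the gauge coupling up to ten orders of magnitude weaker than those of Refs.~\cite{BA,ABDN}.

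In this paper we show that the resonance event already recorded \cite{ICGR} improves the limits of Ref.~\cite{YWR}, and that uniformity is not needed. The event has been used before to test neutrino decay and source models \cite{GRuse}. The role of the two ends of an adiabatic path is known from potentials induced by dark matter \cite{DM}. What we add are explicit bounds on the conversion probability, valid for all strengths above a threshold at either end, and the limits that follow from them.

As in Ref.~\cite{YWR}, the potential is a phenomenological parameter and the evolution is unitary. We do not include emission of the mediator, which gives separate constraints in the minimal gauge model \cite{Dror,BPDA}. All our numbers are evaluations of the formulas below with published inputs.

Section~\ref{sec:P} derives the probability bounds, and Sec.~\ref{sec:C} turns them into limits. Section~\ref{sec:I} determines which textures and profiles can suppress PeV events. Section~\ref{sec:end} concludes.

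\section{Flavor conversion probability in a varying potential}\label{sec:P}

\subsection{Setup}

We write the potential as $VN$, where $N$ is a fixed Hermitian matrix and $V$ varies along the path. For example, $N={\rm diag}(1,0,-1)$ for $L_e-L_\tau$. The symmetry-breaking models of Ref.~\cite{YWR} have only $N_{e\tau}=N_{\tau e}=1$, or only $N_{\mu\tau}=N_{\tau\mu}=1$. Up to a complex conjugation, which does not affect any bound below, antineutrinos evolve with $H/2E$, where
\begin{equation}
H=M-aN,\qquad M=U\,{\rm diag}(0,\Delta m^2_{21},\Delta m^2_{31})\,U^\dagger,\qquad a=2EV .
\end{equation}
We measure $M$ and $a$ in units of $10^{-5}$~eV$^2$. At the resonance energy $E_R=6.32$~PeV,
\begin{equation}\label{eq:aV}
a=12.64\;V/(10^{-29}~{\rm GeV}).
\end{equation}

We use the normal-ordering best fit of NuFIT~5.0 \cite{NuFIT}: $\Delta m^2_{21}=7.42$, $\Delta m^2_{31}=251.7$, $s_{12}^2=0.304$ and $s_{13}^2=0.02219$. Where $\theta_{23}$ and the CP phase are fixed, $s_{23}^2=0.573$ and $\delta=197^\circ$. In the basis $\nu_e$, $\nu_x=c_{23}\nu_\mu-s_{23}\nu_\tau$, $\nu_y=e^{i\delta}(s_{23}\nu_\mu+c_{23}\nu_\tau)$,
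\begin{equation}\label{eq:M}
M=\begin{pmatrix}7.791&3.375&36.743\\3.375&5.164&-0.508\\36.743&-0.508&246.165\end{pmatrix}.
\end{equation}

Suppose the evolution carries a unit vector $\psi_S$ at the source into $\psi_\oplus$ at Earth, and that its phase relative to the orthogonal states averages out. Put $X=|\langle\nu_\mu|\psi_S\rangle|^2$ and $Y=1-|\langle\nu_e|\psi_\oplus\rangle|^2$. A fraction $X$ of the $\bar\nu_\mu$ arrives as $\psi_\oplus$. The rest arrives orthogonal to $\psi_\oplus$, with electron content at most $Y$. Hence
\begin{equation}\label{eq:XY}
\overline P\equiv\overline P(\bar\nu_\mu\to\bar\nu_e)\le X(1-Y)+(1-X)Y\le X+Y .
\end{equation}
If both vectors lie within an angle $\theta\le\pi/4$ of $\nu_e$, then $X,Y\le\sin^2\theta$. If both lie within $\theta$ of $\nu_\mu$, then $1-X,1-Y\le\sin^2\theta$. In either case
\begin{equation}\label{eq:F}
\overline P\le F(T)\equiv\frac{2T}{(1+T)^2},\qquad T=\tan^2\theta .
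\end{equation}

For an adiabatic profile, $\psi_S$ and $\psi_\oplus$ are the eigenvectors of one level of $H$ at $a_S=2E(1+z)V_S$ and $a_\oplus=2EV_\oplus$. Only that level has to be followed adiabatically. A uniform potential is a special case. We take $V$ to have the same sign at both ends.

\subsection{Textures that conserve one lepton flavor}

Split $H$ into its entry $H_{\alpha\alpha}$, the rest $v$ of that column, and the complementary $2\times2$ block $K$. An eigenvector $(1,\varphi)$ with eigenvalue $\lambda$ obeys
\begin{equation}\label{eq:eig}
(K-\lambda)\varphi=-v,\qquad v^\dagger\varphi=\lambda-H_{\alpha\alpha},
\end{equation}
and its angle to $\nu_\alpha$ has $\tan\theta=\|\varphi\|$. Let $d$ be the distance from $H_{\alpha\alpha}$ to the spectrum of $K$. If $d>\|v\|$, there is a nondegenerate level with
\begin{equation}\label{eq:tan}
T\le\|v\|^2/d^2 .
\end{equation}

This is a case of the a priori $\tan\theta$ theorem \cite{AM}, and for three flavors the proof is short. Shift $H_{\alpha\alpha}$ to zero. Equation~(\ref{eq:eig}) gives
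\begin{equation}
d^2\|\varphi\|^2\le\|K\varphi\|^2=\|v\|^2+\lambda^2(\|\varphi\|^2-2).
\end{equation}
Thus every eigenvector with $\|\varphi\|^2\le2$ satisfies Eq.~(\ref{eq:tan}). Such an eigenvector exists, because one of three orthonormal eigenvectors has $\nu_\alpha$ weight at least $1/3$. If its level were degenerate, the eigenspace would contain a vector with $\|\varphi\|^2=2$, which is a contradiction. Its weight exceeds $1/2$, so it is unique. By continuity it is the same level throughout any interval of $a$ on which $d>\|v\|$.

Now let $\nu_\alpha$ be an eigenvector of $N$, and normalize $N$ so that its eigenvalue is at distance one from the nearest other eigenvalue. Then $v$ comes from $M$ alone. Since $0\le M\le\Delta m^2_{31}$, Weyl's inequality gives $d\ge|a|-251.7$. For $\alpha=e$, Eq.~(\ref{eq:M}) gives $\|v\|\le36.9$. For $\alpha=\mu$, $\|v\|^2$ is the variance of $M$ in the state $\nu_\mu$, so $\|v\|\le\Delta m^2_{31}/2$. Therefore
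\begin{equation}\label{eq:gen}
\sqrt T\le\frac{36.9}{|a|-251.7}\quad(\alpha=e),\qquad
\sqrt T\le\frac{125.9}{|a|-251.7}\quad(\alpha=\mu).
\end{equation}

For $L_\mu-L_\tau$ we can do better. Take $\alpha=e$, $0.38\le s_{23}^2\le0.62$ and any $\delta$, so that $|M_{\mu\mu}-M_{\tau\tau}|\le59$. The eigenvalues of $K-M_{ee}$ are $117.87\pm w$ with $w^2\ge a^2-59|a|+14520$. Thus
\begin{equation}\label{eq:mt}
\sqrt T\le\frac{36.9}{\sqrt{a^2-59|a|+14520}-117.9}.
\end{equation}
Equations~(\ref{eq:gen}) and (\ref{eq:mt}) apply once their right sides lie between zero and one. From there on they decrease with $|a|$.

\subsection{The $L_e-L_\mu$ and $L_e-L_\tau$ symmetries}

Electrons give $a\ge0$ for these symmetries. After adding a multiple of the identity,
\begin{equation}
H=M+aD,\qquad D={\rm diag}(k_e,k_\mu,k_\tau)={\rm diag}(0,2,1)\ \text{or}\ {\rm diag}(0,1,2).
\end{equation}
We take $\alpha=e$ and follow the lowest level $\lambda_1\ge0$. The trial vector $c_{13}\nu_e-s_{13}\nu_y$ gives
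\begin{equation}\label{eq:trial}
\lambda_1\le\Delta m^2_{21}s_{12}^2+aD_{yy}s_{13}^2 .
\end{equation}

For $0.38\le s_{23}^2\le0.62$ and any $\delta$, both $D_{xx}$ and $D_{yy}$ lie in $[1.38,1.62]$, and $|D_{xy}|\le1/2$. The diagonal entries of $K-\lambda_1$ are then at least $p$ and $q$, and its off-diagonal entry has modulus at most $t$, where
\begin{equation}
p=2.9+1.34a,\qquad q=243.9+1.34a,\qquad t=0.51+0.5a .
\end{equation}
Since $pq-t^2\ge Z\equiv707+330a+1.54a^2$, the matrix $K-\lambda_1$ is positive definite. Equation~(\ref{eq:eig}) implies $p|\varphi_x|\le3.38+t|\varphi_y|$ and $q|\varphi_y|\le36.75+t|\varphi_x|$. Solving these and rounding upward gives
\begin{equation}\label{eq:eb}
T\le\Big(\frac{844+23a}{Z}\Big)^2+\Big(\frac{110+51a}{Z}\Big)^2 .
\end{equation}
Both fractions decrease for all $a\ge0$, because $23/844$ and $51/110$ are smaller than $330/707$.

The same estimates control adiabaticity. By interlacing, $\lambda_2-\lambda_1\ge Z/(p+q)\ge2.8+0.57a$. If $a$ varies on a length $L$, the adiabaticity parameter at $E_R$ is at most $2E_Ra/[L(\lambda_2-\lambda_1)^2]<300~{\rm AU}/L$. Smooth Galactic and cosmological profiles are therefore adiabatic at every strength, even if the potential becomes negligible between the two ends.

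We now sharpen the $L_e-L_\tau$ bound at the best-fit $\theta_{23}$ and $\delta$, which is the case fitted in Ref.~\cite{YWR}. Equation~(\ref{eq:trial}) gives $\lambda_1\le2.26+0.032a$, so
\begin{equation}
K-\lambda_1\ge G=\begin{pmatrix}2.904+1.541a&\zeta\\ \zeta^*&243.904+1.395a\end{pmatrix}>0,
\end{equation}
with $\zeta=-0.508+(0.4730+0.1446i)a$. Here $\det G\ge Z_1\equiv708+380a+1.9a^2$, and
\begin{equation}
(\det G)\,G^{-1}v=\big(841.9-(12.67+5.31i)a,\ \ 108.4+(55.02+0.49i)a\big).
\end{equation}
The matrices $G$ and $K-\lambda_1$ differ by a multiple of the identity, so $\|\varphi\|\le\|G^{-1}v\|$. Dropping the negative term linear in $a$ from the squared norm, we find
\begin{equation}\label{eq:Y}
Y\le\frac{7.21\times10^5+3220\,a_\oplus^2}{Z_1(a_\oplus)^2}.
\end{equation}
This decreases for $a_\oplus\ge0$, because $3220\times708<7.21\times10^5\times3.8$.

In the flavor basis, Cramer's rule gives
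\begin{equation}
\varphi_\mu=-\frac{C+nM_{\mu e}}{\det(K-\lambda_1)},\qquad n=2a-\lambda_1,
\end{equation}
where $M_{\mu e}=-24.39-8.13i$ and $C=M_{\tau\tau}M_{\mu e}-M_{\mu\tau}M_{\tau e}=416.5-42.4i$. For $a\ge6$ we have $n\ge9$, and then $|C|^2+2n\,{\rm Re}(CM_{\mu e}^*)<0$. The numerator is thus at most $2a|M_{\mu e}|$ in modulus, and
\begin{equation}\label{eq:X}
X\le\Big(\frac{51.5\,a_S}{Z_1(a_S)}\Big)^2<0.013\qquad(a_S\ge6).
\end{equation}
The middle expression peaks at $a_S=19.3$ and decreases afterwards.

\subsection{Coulomb profiles without adiabaticity}

Near a compact body with $N_e$ electrons, and well inside the range of the force, $V=\kappa/r$ with $\kappa=g'^2N_e/4\pi$. The evolution need not be adiabatic. On a radial line,
\begin{equation}\label{eq:rad}
i\psi'=(\Omega+\kappa D/r)\psi,\qquad\Omega=M/2E .
\end{equation}
Let $P_\alpha$ be the probability that flavor $\alpha$ at $r\to0$ leaves as $\bar\nu_1$. Then, at any energy,
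\begin{equation}\label{eq:id}
\sum_\alpha P_\alpha\,e^{2\pi\kappa k_\alpha}=e^{2\pi\kappa\bar k},\qquad\bar k=\sum_\alpha k_\alpha|U_{\alpha1}|^2 .
\end{equation}

Relations of this kind are known from monodromy theory and multistate Landau--Zener models \cite{mono}. To prove this one, take the solution $\psi\sim e^{-i\omega_1r}r^{-i\kappa\bar k}\nu_1$ at large $r$, where $\omega_1$ is the lowest eigenvalue of $\Omega$. A solution with this asymptotic form exists in each of the sectors $-\pi<\arg r<\pi$ and $0<\arg r<2\pi$ \cite{Wasow}. The two coincide, because this is the most recessive solution in the upper half plane.

The norm is conserved on each real half-axis. Its square is therefore $1$ at $\arg r=0$ and $e^{2\pi\kappa\bar k}$ at $\arg r=\pi$. Near the origin, $\psi=[1+O(r)]\,r^{-i\kappa D}c$, and unitarity gives $|c_\alpha|^2=P_\alpha$. At $\arg r=\pi$ the squared norm of this expression tends to the left side of Eq.~(\ref{eq:id}), which proves the identity.

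Since $k_\mu,k_\tau\ge1$ and $\bar k\le2(1-|U_{e1}|^2)<0.64$, it follows that
\begin{equation}
1-P_e\le\frac{e^{2\pi\kappa\bar k}-1}{e^{2\pi\kappa}-1}\le e^{-2\pi\kappa(1-\bar k)}\le e^{-2.26\kappa}.
\end{equation}

A real path starts or ends at a distance $R$ from the body and has impact parameter $b$. Write $r=\sqrt{b^2+\ell^2}$ for $\ell\ge\ell_0$, and use the variable $s=(\ell+r)/2$. Then $d\ell/r=ds/s$, and the evolution equation is exactly
\begin{equation}
i\,\frac{d\psi}{ds}=\Big[\Omega\Big(1+\frac{b^2}{4s^2}\Big)+\frac{\kappa D}{s}\Big]\psi,\qquad s\ge s_0=\frac{\ell_0+R}{2}.
\end{equation}
Extend it to $0<s<s_0$ with the term $\kappa D/s$ alone, which changes only flavor phases. The difference from Eq.~(\ref{eq:rad}) then has integrated norm $\|\Omega\|(s_0+b^2/4s_0)=\|\Omega\|R$. By Duhamel's formula, this also bounds the difference of the evolution operators. Shifting $\Omega$ by a multiple of the identity gives $\|\Omega\|=\Delta m^2_{31}/4E$.

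For $E\ge E_R$, the state at the endpoint that connects to $\bar\nu_1$ thus makes an angle $\theta$ with $\bar\nu_e$ that obeys
\begin{equation}\label{eq:coul}
\sin\theta\le e^{-1.13\kappa}+0.076\,R/{\rm AU}.
\end{equation}
This holds for every direction. By time reversal it also holds for incoming paths.

\section{Constraints on the potentials}\label{sec:C}

In 4.6 years of partially contained events, IceCube found one shower above 4~PeV, with visible energy $6.05\pm0.72$~PeV \cite{ICGR}. We use three results of that analysis.
\begin{itemize}
\item The atmospheric background for this event is of order $10^{-7}$.
\item A likelihood-ratio test rejects a non-resonant origin with a $p$-value of $0.01$.
\item A per-flavor flux $2.33\,(E/100~{\rm TeV})^{-2.49}$, in units of $10^{-18}~{\rm GeV^{-1}cm^{-2}s^{-1}sr^{-1}}$, gives $1.55$ hadronic resonance showers when the $\bar\nu_e$ fraction is $r_e=1/6$.
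\end{itemize}
For an all-flavor flux $\Phi=\phi\,(E/100~{\rm TeV})^{-\gamma}$ in the same units, the last number becomes
\begin{equation}
\mu_0=1.55\,\frac{\phi}{6.99}\,63.2^{\,2.49-\gamma}
\end{equation}
in the narrow-width approximation. We consider two fluxes from Ref.~\cite{HESE}. Flux A is the best fit $(\phi,\gamma)=(6.37,2.87)$ on which Ref.~\cite{YWR} is based, with $\mu_0=0.292$. Flux B takes both parameters at the unfavorable ends of their 68\% ranges, $(7.83,2.68)$, with $\mu_0=0.790$. It gives the same count as flux A over 12.4 years, so it also shows the effect of allowing for the longer running time of the detector.

We assume that all antineutrinos emitted at these energies are $\bar\nu_\mu$, and that they make up at most half of the flux. This covers $\mu^\pm$ damping sources. It also covers the full $\pi^+$ decay chain of an ideal $p\gamma$ source. In both cases $r_e\le\overline P/2$.

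We count events that are at least as resonance-like as the observed one. To bound their mean, we include all hadronic resonance showers. Leptonic $W$ decays put more than 4~PeV into the charged lepton with probability $(1-4/6.32)^3$, and so add less than 3\%.

For non-resonant events we compare integrated cross sections per nucleon, as in Ref.~\cite{Barger}. In units of $E_R\Phi(E_R)$, the hadronic resonance gives
\begin{equation}
\frac16\cdot\frac{10}{18}\cdot0.674\cdot\frac{\pi\Gamma_W}{M_W}\cdot4.9\times10^{-31}~{\rm cm}^2=2.5\times10^{-33}~{\rm cm}^2 .
\end{equation}
With $\sigma_{\nu N}\simeq2.2\times10^{-33}(E/E_R)^{0.4}~{\rm cm}^2$ \cite{CSMS}, all non-resonant interactions above 4~PeV give $\sigma_{\nu N}(E_R)\,1.58^{\gamma-1.4}/(\gamma-1.4)<3.4\times10^{-33}~{\rm cm}^2$. This counts all flavors and all deposited energies, and amounts to less than $1.4\mu_0$. We allow $2\mu_0$ to cover the different attenuation in the Earth. We assume that the published fraction $0.01$ of these events passes the test for our fluxes as well. The mean count then obeys
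\begin{equation}
\mu\le\mu_0\,(3.09\,\overline P+0.02).
\end{equation}

One such event was seen. A hypothesis is rejected at 95\% C.L. if $1-e^{-\mu}\le0.05$, which is guaranteed when
\begin{equation}\label{eq:thr}
\overline P\le0.050\quad\text{(flux A)},\qquad\overline P\le0.0145\quad\text{(flux B)}.
\end{equation}
Table~\ref{tab:lim} lists values $a_*$ at which the bounds of Sec.~\ref{sec:P} meet these thresholds. By the monotonicity shown there, all adiabatic profiles with $|a_S|,|a_\oplus|\ge a_*$ are rejected. With Eq.~(\ref{eq:aV}), the result is
\begin{equation}\label{eq:main}
\min\{\,|V_\oplus|,\ (1+z)|V_S|\,\}<V_*\qquad(95\%~{\rm C.L.}).
\end{equation}
For a population of sources, the minimum also runs over the sources. For a uniform potential, or one that grows with redshift, Eq.~(\ref{eq:main}) limits $|V_\oplus|$ itself.

\begin{table}[t]
\caption{\label{tab:lim}Upper limits $V_*$ in GeV at 95\% C.L. Rows 2--5 hold for any $\delta$ and $0.38\le s_{23}^2\le0.62$. The last column gives the uniform-potential limits of Ref.~\cite{YWR} for $\mu^\pm$ damping sources. Its last two entries refer to the off-diagonal $\mu\tau$ and $e\tau$ models, which are special cases of those rows.}
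\begin{ruledtabular}
\begin{tabular}{lcccccc}
Texture&Eq.&$a_*$ (A)&$V_*$ (A)&$a_*$ (B)&$V_*$ (B)&Ref.~\cite{YWR}\\ \hline
$L_e-L_\tau$, best fit&(\ref{eq:Y}), (\ref{eq:X})&12.6&$1.0\times10^{-29}$&135&$1.1\times10^{-28}$&$4.89\times10^{-28}$\\
$L_e-L_\mu$, $L_e-L_\tau$&(\ref{eq:eb})&46&$3.7\times10^{-29}$&225&$1.8\times10^{-28}$&--\\
$L_\mu-L_\tau$&(\ref{eq:mt})&355&$2.9\times10^{-28}$&566&$4.5\times10^{-28}$&$5.97\times10^{-28}$\\
$L_e$ conserving&(\ref{eq:gen})&480&$3.8\times10^{-28}$&683&$5.5\times10^{-28}$&$6.01\times10^{-28}$\\
$L_\mu$ conserving&(\ref{eq:gen})&1030&$8.2\times10^{-28}$&1721&$1.4\times10^{-27}$&$1.17\times10^{-27}$
\end{tabular}
\end{ruledtabular}
\end{table}

The entries can be checked by substitution. In row 1, $X+Y\le0.0130+0.0367$ for flux A and $X+Y\le0.00645+0.00792$ for flux B. In row 2, $T\le0.02633$ and $T\le0.00729$. In rows 3--5, $\sqrt T\le0.162$ and $\sqrt T\le0.0857$. Equations~(\ref{eq:XY}) and (\ref{eq:F}) then give Eq.~(\ref{eq:thr}).

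Equation~(\ref{eq:coul}) gives a limit for $L_e-L_\mu$ and $L_e-L_\tau$ when the potential at Earth comes from the Sun alone. Suppose each source emits within 1~AU of a compact body with at least the solar electron number, $1.0\times10^{57}$. Then $\overline P\le2(e^{-1.13\kappa_\odot}+0.076)^2$, and Eq.~(\ref{eq:thr}) yields
\begin{equation}\label{eq:kap}
\kappa_\odot<2.3,\ \ g'<1.7\times10^{-28}\quad\text{(A)};\qquad
\kappa_\odot<4.2,\ \ g'<2.3\times10^{-28}\quad\text{(B)}.
\end{equation}
Thus $V_\oplus<5.6\times10^{-27}$~GeV for either flux, three orders of magnitude below the atmospheric limit. This constraint comes from the source environment, which Ref.~\cite{BPDA} does not model. It assumes a range much longer than the conversion region, which extends to about $10^3$~AU. For such ranges in the minimal gauge model, we do not claim to improve on the cosmological bound from neutrino decay \cite{Dror}.

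These limits rest on one event and depend on the flux. Standard oscillations give $\overline P=0.171$, for which our bound on the probability of such an event is $0.15$ with flux A and $0.35$ with flux B. The column for flux B is therefore the more cautious one. With the still harder spectrum used in Ref.~\cite{ICGR}, the threshold is $\overline P\le0.0042$ and row 2 relaxes to $4.8\times10^{-28}$~GeV. Evaluating the probabilities at 4~PeV instead of $E_R$, to cover the lower tail of the resonance, would raise the entries of Table~\ref{tab:lim} by a factor $1.58$. Finally, an undamped $pp$ source emits $\bar\nu_e$ directly, and for it we obtain no new limit.

\section{Impacts of the texture and the profile on PeV neutrinos}\label{sec:I}

In this section we use the best-fit mixing. Neutrinos and antineutrinos have equal fluxes and the same source flavor ratio $f^S$. Let $N$ have distinct eigenvalues, with eigenvectors $n_1,n_2,n_3$ in increasing order, and put $W_{\alpha j}=|\langle\nu_\alpha|n_j\rangle|^2$.

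\subsection{Effects on the flavor ratio}

Take all three levels to be adiabatic, with their relative phases averaged. If the potential dominates at both ends, then $\overline P_{\alpha\beta}\to\sum_jW_{\alpha j}W_{\beta j}$. For $\alpha\ne\beta$ this vanishes exactly when rows $\alpha$ and $\beta$ of $W$ have disjoint supports. With three columns, this happens exactly when one of the two rows has a single nonzero entry.

A dominant potential therefore removes the resonance from $\mu^\pm$ damping sources if and only if it conserves $L_e$ or $L_\mu$. An $L_\alpha-L_\beta$ symmetry is not required, and Table~\ref{tab:lim} covers every nondegenerate texture with this effect.

Now let the potential dominate at the source and be negligible at Earth. For $V>0$, the state $n_j$ becomes $\nu_j$, while its antiparticle becomes $\bar\nu_{4-j}$. For $V<0$ the roles are exchanged. The average over neutrinos and antineutrinos is
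\begin{align}
\overline P^{\,\nu+\bar\nu}_{\alpha\beta}&=\tfrac12(1-W_{\alpha2})(1-|U_{\beta2}|^2)+W_{\alpha2}|U_{\beta2}|^2\nonumber\\
&=\tfrac13+\tfrac32\big(W_{\alpha2}-\tfrac13\big)\big(|U_{\beta2}|^2-\tfrac13\big).
\end{align}
If the potential dominates only at Earth, $\alpha$ and $\beta$ are exchanged. We have $|W_{\alpha2}-1/3|\le2/3$ and $|U_{\beta2}|^2=(0.297,0.366,0.337)$. In both cases the flavor ratio at Earth therefore obeys
\begin{equation}
\big|f^\oplus_\beta-\tfrac13\big|\le\max_\alpha\big||U_{\alpha2}|^2-\tfrac13\big|<0.037
\end{equation}
for every $f^S$ and every nondegenerate texture. A strong potential at one end thus mimics the standard ratio $1:1:1$.

\subsection{Effects on the Glashow resonance and $\nu_\tau$ events}

The resonance involves antineutrinos only, so this cancellation does not apply to it. For $V>0$, $\overline P=\sum_jW_{\mu j}|U_{e,4-j}|^2$ if the potential dominates only at the source. If it dominates only at Earth, $\overline P=\sum_jW_{ej}|U_{\mu,4-j}|^2$. Table~\ref{tab:one} lists the values.

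At the source, $L_e-L_\mu$ and $L_e-L_\tau$ give rates that differ by a factor of 13, and the second exceeds the standard rate. The $L_e-L_\mu$ value is rejected by Eq.~(\ref{eq:thr}) for flux A, though not for flux B, even with no potential at Earth.

\begin{table}[t]
\caption{\label{tab:one}$\overline P(\bar\nu_\mu\to\bar\nu_e)$ for a dominant adiabatic potential with $V>0$. The standard value is $0.171$.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Dominant at&$L_e-L_\mu$&$L_e-L_\tau$&$L_\mu-L_\tau$&off-diagonal $e\tau$&off-diagonal $\mu\tau$\\ \hline
source only&0.022&0.297&0.681&0.297&0.351\\
Earth only&0.074&0.074&0.366&0.317&0.366\\
both ends&0&0&0&0&0
\end{tabular}
\end{ruledtabular}
\end{table}

For $\nu_\tau$ events we need neither adiabaticity nor dominance. Suppose the potential is confined to one end, and the mass states lose coherence on the rest of the path. We use the mass-mixture argument of Ref.~\cite{mix}, with $f^S=(1/3,2/3,0)$.

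If the potential is at the source, the mass fractions are obtained from $f^S$ by a doubly stochastic matrix. They are therefore a convex combination of permutations of $f^S$. Since $|U_{\tau i}|^2=(0.2456,0.3369,0.4175)$,
\begin{equation}
f^\oplus_\tau\ge\tfrac23|U_{\tau1}|^2+\tfrac13|U_{\tau2}|^2=0.276 .
\end{equation}
If the potential is at Earth, $f^\oplus_\tau$ is a weighted mean of the incoming mass fractions $(0.276,0.343,0.381)$, so again $f^\oplus_\tau\ge0.276$. Both bounds hold at every energy, for any texture and any profile.

The standard value is $f_\tau^\oplus=0.342$, so the $\nu_\tau$ count falls by at most 20\%. The suppression by a factor of about 300 found in Ref.~\cite{YWR} requires a potential at both ends.

\section{Conclusion}\label{sec:end}

We bounded $\bar\nu_\mu\to\bar\nu_e$ conversion for adiabatic and Coulomb profiles and applied the bounds to the observed Glashow resonance event. For $\mu^\pm$ damping sources and the reference flux, all four limits of Ref.~\cite{YWR} improve. The $L_e-L_\tau$ limit improves by a factor of 49 at the best-fit mixing, and by a factor of 13 for any CP phase and either octant. With a flux 2.7 times larger, these factors are 4.4 and 2.7.

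The quantity constrained is the smaller of the potentials at the two ends of the path. A strong potential at a single end leaves the flavor ratio close to $1:1:1$, but it changes the resonance rate from $\mu^\pm$ damping sources by factors between $0.13$ and $4$ in the models considered. Further resonance events could therefore test potentials that flavor-ratio measurements cannot distinguish from standard $\pi^\pm$ decay.

\end{document}
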